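\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\hy}{\hat{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
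\newcommand{\CC}{\mathbb{C}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\ep}{\varepsilon}

\title{Height polynomials and cluster variables beyond plane graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M\'esz\'aros, Musiker, Sherman-Bennett and Vidinas proved that the dimer face polynomial of a plane bipartite graph is an $F$-polynomial for the dual quiver. The underlying lattice of matchings is a planar case of the lattices that Propp attached to arbitrary graphs. We determine exactly which of these lattices have an $F$-polynomial as their height generating function. We also show that, for every quiver, each cluster variable with squarefree denominator comes from a distributive lattice of flips. As applications, we extend every dimer face polynomial to a whole cluster of dimer face polynomials, and we show that for a reduced plabic graph the dimer face polynomials account for all cluster variables with squarefree denominator.
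\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Matchings, tilings and orientations are often connected by local flips. Counting the flips needed to reach a configuration gives its \emph{height}, and Propp \cite{Propp} showed that heights form a distributive lattice.

Say that a connected bipartite plane graph $G$ has \emph{property $(*)$} if each of its edges lies in a perfect matching. M\'esz\'aros, Musiker, Sherman-Bennett and Vidinas \cite[Theorem 6.8]{MMSV} proved that the height generating function $D_G$ of the perfect matchings of such a graph, its \emph{dimer face polynomial}, is the $F$-polynomial of a cluster variable for the dual quiver. Their proof shrinks $G$ by square moves and bigon removals, and so depends on planarity.

\medskip

Propp's lattices need neither a plane nor a matching. Let $\Gamma$ be a connected digraph with a root, in which each vertex has as many incoming as outgoing arrows. A set $M$ of arrows can be \emph{flipped} at a non-root vertex if its arrows there are exactly the incoming ones or exactly the outgoing ones; the flip exchanges the two. An equivalence class $\cD$ under flips has a bottom element $\hat0$ and a \textbf{height polynomial}
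\[D_\cD=\sum_{M\in\cD}\y^{\height(M)}.\]
Deleting the root and cancelling $2$-cycles turns $\Gamma$ into a quiver $Q_\Gamma$. Taking $\Gamma$ dual to $G$ recovers $D_G$ and the dual quiver.

Call $\cD$ \emph{sparse} if, at each vertex that is ever flipped, each $M\in\cD$ uses at most half of the arrows, and exactly half only when it can be flipped there. A \emph{region} is a nonempty connected set $T$ of vertices whose indicator vector is a height. Put $\chi(T)=|T|-e(T)+2m(T)$, where $e(T)$ counts the arrows within $T$ and $m(T)$ counts those of them in $\hat0$. Our first result replaces planarity by a necessary and sufficient condition.

\begin{maintheorem}\label{main:propp}
The polynomial $D_\cD$ is the $F$-polynomial of a cluster monomial in $\cA(Q_\Gamma)$ if and only if $\cD$ is sparse and $\chi(T)>0$ for every region $T$.
\end{maintheorem}

This is Theorem~\ref{thm:propp} below, which also says when $D_\cD$ comes from a single cluster variable. For matchings on a surface, $\chi$ is the Euler characteristic, and the condition says that the flipped faces form disjoint disks (Corollary~\ref{cor:surface}). The planar case is the theorem of \cite{MMSV}, apart from its explicit mutation sequence.

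It was observed in \cite{MMSV} that the cluster variable of $D_G$ has denominator $x_1\cdots x_n$. Our second result shows that such a denominator always forces a lattice of flips. It uses the notion of a \emph{flip lattice} $(L,g)$, in which the flips are dictated by the quiver and an integer vector $g$ (Definition~\ref{def:flip}). We call $L\subset\NN^n$ \emph{tapered} if any two elements $h<h'$ differ by exactly $1$ in some coordinate. This holds for every flip class, and for every $L\subset\{0,1\}^n$.

\begin{maintheorem}\label{main:general}
Let $Q$ be any quiver. A cluster monomial in $\cA(Q)$ has squarefree denominator if and only if its $F$-polynomial and $g$-vector come from a flip lattice. A tapered flip lattice $(L,g)$ arises in this way if and only if $\langle g,h\rangle<0$ for all nonzero $h\in L$.
\end{maintheorem}

The two halves are Theorems~\ref{thm:squarefree} and~\ref{thm:criterion}. Formulas for $F$-polynomials as sums over distributive lattices were known for particular families, notably arcs on surfaces \cite{MSW,PRS} and certain Donaldson--Thomas transformations \cite{Weng}. We have not been able to remove the word ``tapered''; see Section~\ref{sec:limits}.

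\medskip

We give two applications to plane graphs. The first is part of Theorem~\ref{thm:cluster}.

\begin{maintheorem}\label{main:cluster}
Let $G$ have property $(*)$ and $n$ bounded faces. The polynomials $D_G$ and $D_G|_{y_f=0}$, where $f$ runs over the bounded faces, have exactly $n$ distinct irreducible factors in total. Each factor is a dimer face polynomial, and together they are the $F$-polynomials of one cluster.
\end{maintheorem}

The closest earlier result is the knot cluster of Bazier-Matte and Schiffler \cite{BMS}, which consists of dimer face polynomials for the quiver of a prime link diagram. The second application, Theorem~\ref{thm:plabic}, is a converse to the theorem of \cite{MMSV} for the plabic seeds of positroid varieties.

\begin{maintheorem}\label{main:plabic}
Let $G$ be a connected, contracted, reduced plabic graph and let $S$ be a nonempty set of interior faces. Some cluster variable has denominator $\prod_{f\in S}x_f$ if and only if the faces in $S$ glue to a disk whose graph $H_S$ has property $(*)$. The variable is then unique, and its $F$-polynomial is $D_{H_S}$.
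\end{maintheorem}

Section~\ref{sec:lattices} contains the combinatorics of flips, and Section~\ref{sec:background} collects the facts that we use about cluster algebras. In Section~\ref{sec:main} we prove Theorems~\ref{main:propp} and~\ref{main:general}. In Section~\ref{sec:dimers} we treat surfaces and prove Theorem~\ref{main:cluster}. In Section~\ref{sec:plabic} we turn to plabic graphs and prove Theorem~\ref{main:plabic}.

\section{Flip lattices}\label{sec:lattices}

In this section, we recall Propp's lattices and isolate the property that ties them to a quiver. We write $e_k$ for the standard basis vectors, $\one_T$ for the indicator vector of $T\subset[n]$, and $\langle\,,\rangle$ for the dot product. Vectors are ordered coordinatewise.

\subsection{Height lattices}

\begin{definition}
A \textbf{height lattice} is a finite set $L\subset\NN^n$ that contains $0$, is closed under coordinatewise minimum and maximum, and has all its cover relations of the form $h\lessdot h+e_k$. Its \textbf{height polynomial} is $D_L=\sum_{h\in L}\y^h$, and $\supp L$ is the set of $k$ such that $y_k$ occurs in $D_L$. We call $L$ \textbf{tapered} if, whenever $h<h'$ in $L$, some coordinate of $h'-h$ equals $1$.
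\end{definition}

Fix a graph on $[n]$. Two words in the alphabet $[n]$ are \emph{equivalent} if they differ by swaps of consecutive letters that are distinct and nonadjacent. The \emph{content} $\con(w)\in\NN^n$ counts the letters of $w$. The next lemma is a standard use of Viennot's heaps \cite{Viennot}.

\begin{lemma}\label{lem:words}
Let $\cW$ be a finite nonempty set of words, closed under prefixes and equivalence. Suppose that whenever $wj,wk\in\cW$ with $j\ne k$, the letters $j,k$ are nonadjacent and $wjk\in\cW$. Then $\con(\cW)$ is a height lattice. If $w,w'\in\cW$ and $\con(w)\le\con(w')$, then $w'$ is equivalent to a word beginning with $w$.
\end{lemma}

\begin{proof}
By the diamond lemma, all maximal words of $\cW$ are equivalent to one word $k_1\cdots k_N$. Partially order its positions by the relations $s\prec t$ for $s<t$ with $k_s,k_t$ equal or adjacent. The maximal words are the linear extensions of this poset, so the equivalence classes in $\cW$ correspond to its order ideals. The positions carrying a given letter form a chain. Hence inclusion, intersection and union of ideals become comparison, minimum and maximum of contents.
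\end{proof}

\subsection{The flip classes of a digraph}

Let $\Gamma$ be a connected loopless directed multigraph on $\{0\}\cup[n]$ in which each vertex $k$ has $r_k$ incoming and $r_k$ outgoing arrows. The vertex $0$ is the root. For a set $M$ of arrows, let $M_k$ be the set of those incident to $k$.

\begin{definition}
If $k\in[n]$ and $M_k$ is the set of all arrows into $k$, the \textbf{up-flip} at $k$ replaces them by the arrows out of $k$. Its inverse is the \textbf{down-flip}. A \textbf{flip class} is an equivalence class of sets of arrows under flips.
\end{definition}

Reversing the arrows of $M$ gives an orientation of $\Gamma$, and flips become the source-to-sink moves of \cite{Propp}. The lattice structure in the next statement is Propp's; we include the short proof.

\begin{proposition}\label{prop:class}
A flip class $\cD$ has a unique element $\hat0$ with no down-flip. Every $M\in\cD$ is reached from $\hat0$ by a sequence of up-flips, whose content $\height(M)$ depends only on $M$. The heights form a tapered height lattice $L_\cD$. If $h\in L_\cD$, $s\ge1$, and $T$ is a connected component in $\Gamma$ of $\{k:h_k\ge s\}$, then $\one_T\in L_\cD$.
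\end{proposition}

\begin{proof}
Suppose that $M$ is obtained from $N$ with a net number $h_k$ of up-flips at each $k$, and put $h_0=0$. Then
\begin{equation}\label{eq:height}
\one_M(\alpha)=\one_N(\alpha)+h_i-h_j\qquad\text{for each arrow }\alpha\colon i\to j.
\end{equation}
Since $\Gamma$ is connected, $M$ and $N$ determine $h$. In particular, a sequence of flips in one direction never revisits a set. Two vertices admitting flips in the same direction are nonadjacent, and those flips commute. The diamond lemma now gives $\hat0$, and Lemma~\ref{lem:words} applies to the sequences of up-flips from $\hat0$.

If $h<h'$ are heights, then $h'-h$ vanishes at the root and, by \eqref{eq:height}, changes by at most $1$ along each arrow. So it takes the value $1$.

Call $h$ \emph{admissible} if the right side of \eqref{eq:height}, with $N=\hat0$, is always $0$ or $1$. If $h$ and $h+e_k$ are admissible, the corresponding sets of arrows differ by an up-flip at $k$. If $h'$ is admissible, so is the indicator vector of any union of components of $\{k:h'_k\ge s\}$. As $h'$ runs along a saturated chain from $0$ to $h$, the sets $T\cap\{k:h'_k\ge s\}$ therefore give a sequence of up-flips with content $\one_T$.
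\end{proof}

\subsection{Flip lattices for a quiver}

Let $Q$ be a quiver on $[n]$ without loops or $2$-cycles. Let $B=(b_{ij})$, where $b_{ij}=\#\{i\to j\}-\#\{j\to i\}$. Given $g\in\ZZ^n$, we write
\[a(h)=g+Bh.\]
Note that $a_k(h)$ does not depend on $h_k$.

\begin{definition}\label{def:flip}
A \textbf{flip lattice} for $Q$ is a pair $(L,g)$, with $L$ a height lattice, such that for all $h\in L$ and $k\in[n]$:
\begin{enumerate}
\item $a_k(h)\ge-1$;
\item exactly one of $h\pm e_k$ lies in $L$ if $a_k(h)=-1$, and neither does otherwise.
\end{enumerate}
It has \textbf{property $(\dagger)$} if $\langle g,h\rangle<0$ for all nonzero $h\in L$.
\end{definition}

\begin{remark}\label{rem:determined}
The vector $g$ determines $L$ recursively: for $h\in L$, we have $h+e_k\in L$ exactly when $a_k(h)=-1$ and $h-e_k\notin L$. For $k\notin\supp L$, the definition asks only that $g_k$ be large enough.
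\end{remark}

\begin{lemma}\label{lem:adjacent}
Suppose that $a_j(h)=a_k(h)=-1$, and that for one sign $\ep$ all coordinates of $a(h+\ep e_j)$ and $a(h+\ep e_k)$ are at least $-1$. Then $b_{jk}=0$.
\end{lemma}

\begin{proof}
We have $a_j(h+\ep e_k)=-1+\ep b_{jk}$ and $a_k(h+\ep e_j)=-1-\ep b_{jk}$.
\end{proof}

\begin{lemma}\label{lem:slice}
Let $(L,g)$ be a flip lattice and fix $k$. Suppose that $L^s=\{h\in L:h_k=s\}$ is nonempty, with least element $c$. Then $(L^s-c,\ a(c)+e_k)$ is a flip lattice, which is tapered if $L$ is.
\end{lemma}

\begin{proof}
The set $L^s$ is an interval of $L$. For $j\ne k$, neither $a_j$ nor the steps in direction $e_j$ have changed. There are no steps in direction $e_k$, and $a_k$ has been replaced by $a_k+1\ge0$.
\end{proof}

Recall sparseness, regions and $\chi$ from the introduction.

\begin{lemma}\label{lem:sparse}
A flip class $\cD$ is sparse if and only if $(L_\cD,g)$ is a flip lattice for $Q_\Gamma$ for some $g$. For any such $g$, any $k\in\supp L_\cD$ and any region $T$,
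\[a_k(\height(M))=r_k-|M_k|-1\qquad\text{and}\qquad\langle g,\one_T\rangle=-\chi(T).\]
\end{lemma}

\begin{proof}
Let $h=\height(M)$. Summing \eqref{eq:height} over the arrows at $k$ gives $|M_k|=|\hat0_k|-(Bh)_k$. When $M$ can be flipped at $k$, we have $|M_k|=r_k$. So for $k\in\supp L_\cD$, Definition~\ref{def:flip} forces $g_k=r_k-|\hat0_k|-1$, which gives the first formula. Conditions (1) and (2) at these $k$ then say exactly that $\cD$ is sparse.

By \eqref{eq:height}, all arrows entering $T$ lie in $\hat0$ and no arrow leaving $T$ does. If $p$ arrows enter $T$, then $\sum_{k\in T}r_k=e(T)+p$ and $\sum_{k\in T}|\hat0_k|=2m(T)+p$. The second formula follows.
\end{proof}

\section{Background on cluster algebras}\label{sec:background}

In this section, we fix notation and state the results on cluster algebras that we need; see \cite{FZ} for the basic definitions.

Let $\cA(Q)$ have principal coefficients $y_1,\dots,y_n$ at the initial seed. A seed consists of variables $\x=(x_1,\dots,x_{2n})$, with $x_{n+i}=y_i$ frozen, and a $2n\times n$ matrix $\tB=(b_{ij})$ of rank $n$. The top half of $\tB$ is denoted $B$. Initially the bottom half is the identity. For $h\in\ZZ^n$ and $u\in\ZZ^{2n}$, put
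\[\hy^h=\x^{\tB h},\qquad \hy_k=\hy^{e_k},\qquad\langle u,h\rangle=\sum_{i\le n}u_ih_i.\]
A \textbf{cluster monomial} is a monomial in the mutable variables of one seed, times a Laurent monomial in the $y_i$. The \textbf{upper cluster algebra} $\cU$ consists of the elements that are Laurent polynomials in every seed.

Let $(\x',\tB')$ be the mutation of $(\x,\tB)$ at $k$, and write $[b]_+=\max(b,0)$. For a sign $\ep$, define involutions $E_\ep$ of $\ZZ^{2n}$ and $C_\ep$ of $\ZZ^n$ by
\[E_\ep u=u+u_k\Big(-2e_k+\sum_i[-\ep b_{ik}]_+e_i\Big),\qquad
C_\ep h=h+\Big(-2h_k+\sum_j[\ep b_{kj}]_+h_j\Big)e_k.\]
The exchange relation, the matrix mutation rule \cite[(3.2)]{BFZ} and the skew-symmetry of $B$ give, respectively,
\begin{equation}\label{eq:mutation}
\x^u=(\x')^{E_\ep u}\,(1+\hy_k^{\ep})^{u_k},\qquad E_\ep\tB=\tB'C_\ep,\qquad\langle E_\ep u,C_\ep h\rangle=\langle u,h\rangle.
\end{equation}
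Also $\hy_k=1/\hy'_k=(\hy')^{C_\ep e_k}$.

\begin{theorem}\label{thm:known}
The following hold.
\begin{enumerate}
\item \textup{\cite[Corollary 1.9]{BFZ}} A Laurent polynomial in one seed lies in $\cU$ if and only if, for all $k\in[n]$ and $r>0$, its coefficient of $x_k^{-r}$ is divisible by $(1+\hy_k)^r$.
\item \textup{\cite{FZ,DWZ2,LS}} In each seed, a cluster monomial has the form $\x^uF(\hy)$, where $F$ is a polynomial with nonnegative integer coefficients and constant term $1$. Mutating the seed at $k$ replaces $u$ by $E_\ep u$, where $\ep u_k\le0$.
\item \textup{\cite[Theorems 1.2 and 1.4]{Cao}} Write two cluster monomials in one seed as $\x^uF(\hy)$ and $\x^{v}F^*(\hy)$. They are monomials in a common cluster if and only if $\langle u,h^*\rangle\le0$ and $\langle v,h\rangle\le0$ for all exponents $h$ of $F$ and $h^*$ of $F^*$.
\item \textup{\cite{CL}} The seeds containing a given cluster variable are connected by mutations that do not exchange it.
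\item \textup{\cite{CK}} The $F$-polynomials of the non-initial cluster variables are irreducible and pairwise distinct.
\end{enumerate}
\end{theorem}

In the initial seed, the polynomial $F$ in (2) is the \textbf{$F$-polynomial} and $(u_1,\dots,u_n)$ is the \textbf{$g$-vector}. A cluster monomial has \textbf{squarefree denominator} if no $x_k$ with $k\in[n]$ has an exponent below $-1$ in its initial expansion.

\section{Height polynomials as $F$-polynomials}\label{sec:main}

In this section, we prove Theorems~\ref{main:propp} and~\ref{main:general}. To a flip lattice we attach the following Laurent polynomial in the initial seed:
\[z_{L,g}=\sum_{h\in L}\y^h\prod_{k=1}^nx_k^{a_k(h)}=x_1^{g_1}\cdots x_n^{g_n}\,D_L(\hy).\]
Its terms with $a_k(h)=-1$ come in pairs $h,h+e_k$. Hence $z_{L,g}\in\cU$ by Theorem~\ref{thm:known}(1).

\begin{theorem}\label{thm:squarefree}
For a cluster monomial $z$ with $F$-polynomial $F$ and $g$-vector $g$, the following are equivalent.
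\begin{enumerate}
\item The denominator of $z$ is squarefree.
\item Every nonzero coefficient of $F$ equals $1$.
\item There is a flip lattice $(L,g)$ with $F=D_L$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:criterion}
Let $(L,g)$ be a flip lattice. If $z_{L,g}$ is a cluster monomial, then $(L,g)$ has property $(\dagger)$. If $L$ is tapered, the converse holds.
\end{theorem}

\begin{theorem}\label{thm:propp}
Let $\cD$ be a flip class of $\Gamma$. Then $D_\cD$ is the $F$-polynomial of a cluster monomial in $\cA(Q_\Gamma)$ if and only if $\cD$ is sparse and $\chi(T)>0$ for every region $T$. In that case, it is the $F$-polynomial of a non-initial cluster variable if and only if $\supp L_\cD$ is nonempty and connected in $\Gamma$. If every $k\in[n]$ is flipped, the cluster monomial is, up to a frozen factor,
\[\sum_{M\in\cD}\y^{\height(M)}\prod_{k=1}^nx_k^{\,r_k-|M_k|-1}.\]
\end{theorem}

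\subsection{Results needed for the proofs}

We need two properties of elements of $\cU$ that survive mutation. The first is a standard fact about Newton polytopes.

\begin{lemma}\label{lem:newton}
Let $z$ be a cluster monomial and let $w\in\cU$ be nonzero. If in some seed the Newton polytope of $w$ is contained in that of $z$, then $w$ is a scalar multiple of $z$.
\end{lemma}

\begin{proof}
Since $z$ is a monomial in some seed, it is enough to show that the containment survives a mutation at $k$. Let $\varphi\colon\mathbb{R}^{2n}\to\mathbb{R}$ be linear and injective on $\ZZ^{2n}$, and use it to weight the monomials in $\x'$. Choose $\ep$ so that $\hy_k^\ep$ has negative weight, and expand the first formula of \eqref{eq:mutation} as a power series in $\hy_k^\ep$. The largest weight of a term of $w$ in the new seed is then the maximum of $\varphi\circ E_\ep$ over the exponents of $w$ in the old seed. The same holds for $z$. So the maximum of $\varphi$ on the new polytope of $w$ is at most its maximum on that of $z$. Such $\varphi$ are dense, which proves the containment.
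\end{proof}

The second is a form of $(\dagger)$ that makes sense in any seed. It is a strict version of the vanishing of Cao's $F$-invariant \cite{Cao} of an element with itself.

\begin{definition}
A vector $u\in\ZZ^{2n}$ is a \textbf{head} of $z\in\cU$ in a given seed if $z=\x^u\sum_{h\in\ZZ^n}c_h\hy^h$, where $c_0\ne0$ and $\langle u,h\rangle<0$ for every other $h$ with $c_h\ne0$.
\end{definition}

\begin{lemma}\label{lem:head}
Let $z\in\cU$.
\begin{enumerate}
\item In each seed, $z$ has at most one head.
\item If $u$ is a head of $z$ and $\ep u_k\le0$, then $E_\ep u$ is a head of $z$ in the seed mutated at $k$.
\item If $z$ is a cluster monomial, then in each seed the vector $u$ of Theorem~\ref{thm:known}(2) is its head.
\item The element $z_{L,g}$ has a head if and only if $(L,g)$ has property $(\dagger)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $u$ and $u+\tB h$ are distinct heads. Then $\langle u,h\rangle<0$, and also $0>\langle u+\tB h,-h\rangle=-\langle u,h\rangle$. This is impossible.

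(2) By \eqref{eq:mutation},
\[z=(\x')^{E_\ep u}\sum_hc_h\,(\hy')^{C_\ep h}\,(1+\hy_k^\ep)^{(u+\tB h)_k}.\]
Expanding in powers of $\hy_k^\ep$ gives the Laurent expansion of $z$ in the new seed. Its terms are indexed by vectors $C_\ep(h+s\ep e_k)$ with $s\ge0$, and
\[\langle E_\ep u,\ C_\ep(h+s\ep e_k)\rangle=\langle u,h\rangle-s|u_k|.\]
This is negative unless $h=0$ and $su_k=0$. If $h=0$ and $u_k=0$, the binomial has exponent zero, so only $s=0$ occurs.

(3) This is clear in a seed where $z$ is a monomial. By (2) and Theorem~\ref{thm:known}(2), the two vectors mutate by the same rule.

(4) Property $(\dagger)$ says that the term of $0\in L$ is a head in the initial seed. If $h\in L$ is nonzero, choose $k$ with $h-e_k\in L$. Then $\langle a(h),-e_k\rangle=1$, so the term of $h$ is not a head.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:squarefree}}

Clearly (3) implies (2). By positivity in the seed mutated at $k$, the coefficient of $x_k^{-r}$ in $z$ is $(1+\hy_k)^r$ times a Laurent polynomial with nonnegative integer coefficients. So (2) implies (1).

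Assume (1). Write $F=\sum c_h\y^h$ and $X=\{h:c_h>0\}$, so that $a_k\ge-1$ on $X$ for all $k$. We will find $L$ inside $X$ by playing a game similar to Mozes's numbers game \cite{Mozes}.

Equivalence of words now refers to adjacency in $Q$. For $s\in\NN^n$, call a word \emph{legal from $s$} if for each prefix $vk$ we have $a_k(s+\con(v))=-1$ and $v$ is not equivalent to a word ending in $k$. Legal words are closed under prefixes and equivalence. A \emph{play} from $s$ is an equivalence class of legal words $w$. It \emph{ends at} $s+\con(w)$, and its \emph{final letters} are the last letters of its representatives.

Let $K$ be a set of pairwise nonadjacent vertices, and let $Y_K=\{h:a_k(h)=-1\text{ for all }k\in K\}$. Call a play ending in $Y_K$ \emph{$K$-reduced} if it has no final letter in $K$. We make two observations.
\begin{enumerate}
\item[(a)] Any subset of $K$ may be appended to a $K$-reduced play, and every play ending in $Y_K$ arises exactly once in this way. The inverse operation deletes the final letters that lie in $K$.
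\item[(b)] We have $\sum_{h\in Y_K}c_h\y^h=R_K\prod_{k\in K}(1+y_k)$, where $R_K$ has nonnegative coefficients. Indeed, after mutating at every $k\in K$, the coefficients of $R_K$ are those of the terms of $z$ in which each $x'_k$ has exponent $1$.
\end{enumerate}

We claim that there is a multiset of starting points such that, for every $h\in\NN^n$, exactly $c_h$ plays end at $h$. Suppose that the starting points of total degree less than $d$ have been chosen, and that the claim holds in degrees less than $d$. Let $h$ have degree $d$, and suppose that $N$ of the plays defined so far end at $h$. It suffices to show that $N\le c_h$, since we may then add $c_h-N$ starting points at $h$.

Assume $N>0$, and let $K$ be the set of all final letters of these $N$ plays. For $k\in K$ we have $a_k(h)=-1$ and $h-e_k\in X$. So $K$ is pairwise nonadjacent by Lemma~\ref{lem:adjacent}. Let $R$ be the generating series of the endpoints of the $K$-reduced plays defined so far. By (a), (b) and the inductive hypothesis, $R$ and $R_K$ agree in degrees less than $d$. No $K$-reduced play ends at $h$. Therefore
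\[c_h-N=[\y^h](R_K-R)=[\y^h]R_K\ge0,\]
which proves the claim.

Since $c_0=1$, the origin is a starting point, and so all plays from $0$ end in the finite set $X$. By Lemma~\ref{lem:adjacent}, the words legal from $0$ satisfy the hypotheses of Lemma~\ref{lem:words}. Their contents thus form a height lattice $L\subset X$.

Let $w$ be legal from $0$ and put $h=\con(w)$. By Lemma~\ref{lem:words}, $h+e_k\in L$ exactly when $wk$ is legal, and $h-e_k\in L$ exactly when $k$ is a final letter of the class of $w$. Either condition implies $a_k(h)=-1$, and if $a_k(h)=-1$ then exactly one holds. So $(L,g)$ is a flip lattice. Up to a frozen factor, every monomial of $z_{L,g}$ occurs in $z$. Lemma~\ref{lem:newton} now gives $F=D_L$. \qed

\subsection{Proofs of Theorems~\ref{thm:criterion} and~\ref{thm:propp}}

We split the lattice at a vertex that is flipped only once, and show that the resulting identity is an exchange relation up to a common factor. The argument is modeled on the behavior of two rigid modules with a one-dimensional extension space \cite{GLS}, although it uses no modules.

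\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
The first statement follows from Lemma~\ref{lem:head}(3) and (4). For the converse, let $L$ be tapered, assume $(\dagger)$, and put $z=z_{L,g}$. We induct on $|L|$. If $L=\{0\}$, then $g\ge0$ and $z$ is a monomial in the initial cluster.

Otherwise, the top element of $L$ has some coordinate $k$ equal to $1$. Sorting terms by their degree in $y_k$, we write
\[x_kz=z_0+z_1.\]
By Lemma~\ref{lem:slice}, each $z_s$ is a frozen monomial times the element attached to a smaller tapered flip lattice. Neither involves a negative power of $x_k$. Some term of $z_0$ is free of $x_k$, because $L$ has a step in direction $e_k$. The flip lattice of $z_0$ is $(L^0,g+e_k)$, which inherits $(\dagger)$. So $z_0$ is a cluster monomial by induction.

\smallskip
\noindent\textbf{Step 1: a seed adapted to $z_0$.}
The $F$-polynomial of $z_0$ does not involve $y_k$. By Theorem~\ref{thm:known}(3) and (4), there is a seed $\Sigma'=(\x',\tB')$, reached without mutating at $k$, in which $z_0=(\x')^b$ is a monomial.

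Along the way, the row of $y_k$ in the exchange matrix remains $e_k$. So these mutations preserve the degree in $y_k$, and their maps $E_\ep$ preserve the exponent of $y_k$. They also preserve the order of vanishing in $x_k$, since no exchange binomial is divisible by $x_k$. Thus $b_k=0$, and $z_1$ has no negative power of $x_k$ in $\Sigma'$.

By Lemma~\ref{lem:head}(2), $z$ has a head in $\Sigma'$ of degree $0$ in $y_k$. The only candidate is $b-e_k$. Since $\hy'_j$ has degree $\delta_{jk}$ in $y_k$, we may write
\begin{equation}\label{eq:z1}
z_1=(\x')^b\,\hy'_k\sum_{h\in\ZZ^n,\ h_k=0}c_h(\hy')^h.
\end{equation}
The defining inequality of the head reads $\langle b-e_k,e_k+h\rangle=\langle b,h\rangle-1<0$. Hence
\begin{equation}\label{eq:bh}
\langle b,h\rangle\le0\qquad\text{whenever }c_h\ne0.
\end{equation}

\smallskip
\noindent\textbf{Step 2: $z_1$ is a cluster monomial.}
The term of $h$ in \eqref{eq:z1} contains $x_k$ with exponent $(B'h)_k\ge0$. So the coefficient of $x_k^{-1}$ in $z$ is
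\[(\x')^b(1+\hy'_kR),\qquad\text{where }R=\sum_{(B'h)_k=0}c_h(\hy')^h.\]
It is divisible by $1+\hy'_k$, and therefore so is $R-1$. As $R$ does not involve $y_k$, this forces $R=1$. In other words, $c_0=1$, and $(B'h)_k\ge1$ for every other $h$ with $c_h\ne0$. For such $h$, skew-symmetry and \eqref{eq:bh} give
\[\langle b+\tB'e_k,h\rangle=\langle b,h\rangle-(B'h)_k<0.\]
Thus $b+\tB'e_k$ is a head of $z_1$. By Lemma~\ref{lem:head}(2) and (4), the flip lattice of $z_1$ has property $(\dagger)$. So $z_1$ is a cluster monomial by induction.

\smallskip
\noindent\textbf{Step 3: a common seed.}
By Lemma~\ref{lem:head}(1) and (3), the sum in \eqref{eq:z1} is the polynomial $F$ that Theorem~\ref{thm:known}(2) attaches to $z_1$ in $\Sigma'$. By \eqref{eq:bh} and Theorem~\ref{thm:known}(3), $z_1$ and $x_kz_0=(\x')^{b+e_k}$ are monomials in a common cluster. This cluster contains $x_k$. By Theorem~\ref{thm:known}(4), we may therefore repeat Steps 1 and 2 with a seed $\Sigma'$ in which $z_1$ is also a monomial. Then $c_0=1$ is the only coefficient in \eqref{eq:z1}, and
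\[z=(\x')^b\,\frac{1+\hy'_k}{x_k}.\]
This is a Laurent monomial in the mutation of $\Sigma'$ at $k$. Since $z\in\cU$, Theorem~\ref{thm:known}(1) shows that no mutable variable has a negative exponent in it. So $z$ is a cluster monomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:propp}]
Write $L=L_\cD$. Suppose that $D_L$ is the $F$-polynomial of a cluster monomial with $g$-vector $g$. By Theorems~\ref{thm:squarefree} and~\ref{thm:criterion}, $(L,g)$ is a flip lattice with property $(\dagger)$. Lemma~\ref{lem:sparse} then gives sparseness, the inequalities $\chi(T)>0$, and the displayed expansion.

Conversely, assume the two conditions and choose $g$ as in Lemma~\ref{lem:sparse}. By Proposition~\ref{prop:class}, each $h\in L$ is a sum of at least $\max_kh_k$ indicator vectors of regions. Hence
\begin{equation}\label{eq:strong}
\langle g,h\rangle\le-\max_kh_k\qquad\text{for all }h\in L.
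\end{equation}
Since $L$ is tapered, $z_{L,g}$ is a cluster monomial by Theorem~\ref{thm:criterion}.

Flips in different components of $\supp L$ are independent. So $D_L$ is reducible if $\supp L$ is disconnected, and then Theorem~\ref{thm:known}(5) rules out a cluster variable.

Now let $\supp L$ be nonempty and connected, and suppose that $z_{L,g}$ has at least two non-initial factors. Then $D_L=F_1F_2$, where $F_1,F_2$ are nonconstant $F$-polynomials of cluster monomials. Their coefficients are $0$ or $1$, so $F_i=D_{L_i}$ by Theorem~\ref{thm:squarefree}. Choose $j\in\supp L_1$ and $k\in\supp L_2$ that are equal or adjacent in $\Gamma$. Adding a step of $L_1$ to a step of $L_2$, we find $h$ with $h,\ h+e_j,\ h+e_k,\ h+e_j+e_k\in L$. This gives either two consecutive up-flips at one vertex, or a set that admits up-flips at two adjacent vertices. Both are impossible.
\end{proof}

\subsection{Examples, and the role of the hypotheses}\label{sec:limits}

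\begin{example}
Let $P$ be the product of the poset $\{r<v_1,v_2,v_3\}$ with the chain $1<2<3$. Direct its Hasse diagram upward and add the arrows $(v_i,s+1)\to(r,s)$ to obtain $Q$. Let $L$ consist of the indicator vectors of the order ideals of $P$, and let $g=-e_{(r,1)}$. One checks that $a_p(h)\ge-1$, with equality exactly when $h$ contains all lower covers of $p$ and no upper cover. So $(L,g)$ is a tapered flip lattice. It has property $(\dagger)$ because $(r,1)$ is the minimum of $P$, and hence $D_L$ is an $F$-polynomial. The quiver $Q$ has a $K_{3,3}$ minor, so it is not dual to a plane graph.
\end{example}

\begin{remark}
A cluster variable with squarefree denominator need not have a tapered lattice. The quiver formed by the oriented triangles $123$, $245$ and $345$ comes from a torus with one boundary component and two marked points. The prefixes of the word $1245234531$ give a flip lattice with $g=-e_1$, whose top element is $(2,2,2,2,2)$. By \cite{MSW}, $z_{L,g}$ is the variable of the arc that cuts off the common endpoint of the five initial arcs.

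We do not know whether $(\dagger)$ alone makes $z_{L,g}$ a cluster monomial for every quiver. By Theorems~\ref{thm:squarefree} and~\ref{thm:criterion}, a positive answer would complete the classification of cluster monomials with squarefree denominator.
\end{remark}

\begin{remark}
Theorem~\ref{thm:criterion} fails for skew-symmetrizable matrices. Take
\[B=\begin{pmatrix}0&4&-4\\-1&0&2\\1&-2&0\end{pmatrix},\]
a Markov-like matrix of the kind studied in \cite{Lampe}. With $g=-e_1$, the prefixes of $1231$ give a tapered flip lattice with property $(\dagger)$. Each mutation sends $B$ to $-B$. Set $y_i=1$ and give $x_1,x_2,x_3$ the degrees $1,2,2$. Then every cluster has degrees $1,2,2$, whereas $z_{L,g}$ has degree $-1$.
\end{remark}

\section{Further applications to dimers}\label{sec:dimers}

In this section, we make Theorem~\ref{thm:propp} explicit for perfect matchings on surfaces, and then extend each height polynomial to a cluster.

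\subsection{Dimers on surfaces}

Let $G$ be a bipartite graph cellularly embedded in a closed connected oriented surface. Choose a root face, and assume that every other face is bounded by a cycle. Let $\Gamma$ be the dual graph, with white vertices to the right of its arrows and with any loops at the root omitted. The arrows around a face point alternately in and out. So flips preserve perfect matchings, and every flip class of perfect matchings is sparse.

\begin{corollary}\label{cor:surface}
The height polynomial of a flip class of perfect matchings of $G$ is the $F$-polynomial of a cluster monomial in $\cA(Q_\Gamma)$ if and only if the union of the closed faces that are flipped is a disjoint union of disks.
\end{corollary}

\begin{proof}
Suppose that $\height(M)=\one_T$, and let $X_T$ be the union of the closed faces in $T$. By \eqref{eq:height}, its boundary is $M\triangle\hat0$, which is a union of disjoint cycles. So $X_T$ is a surface with boundary. Its boundary vertices are matched by $\hat0$ along the boundary, so it has $2m(T)$ interior vertices. Hence $\chi(T)$ is its Euler characteristic, and a region has $\chi(T)>0$ exactly when $X_T$ is a disk.

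The components of the support are regions by Proposition~\ref{prop:class}, which proves necessity. For sufficiency, let $T$ be a region inside a component $S$ such that $X_S$ is a disk. If $X_T$ is not a disk, it has a hole. The hole consists of a nonempty set $T'\subset S\setminus T$ of faces, all of whose neighbors lie in $T\cup T'$. Follow a saturated chain from $0$ through $\one_T$ to $\one_S$, and let $k$ be the last face of $T'$ to be flipped. Just before that flip, each edge of $k$ has changed status exactly once. So $\hat0$ admits a down-flip at $k$, a contradiction.
\end{proof}

Suppose that $G$ is a plane graph with property $(*)$ and at least one bounded face, rooted at its unbounded face. Then all faces are bounded by cycles, the perfect matchings form a single flip class, and every bounded face is flipped \cite[Section 2]{MMSV}. Corollary~\ref{cor:surface} and Theorem~\ref{thm:propp} therefore recover the cluster variable, $g$-vector and Laurent expansion found in \cite{MMSV}.

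\subsection{A cluster of height polynomials}

The following construction is suggested by the Bongartz co-completion \cite{CGY}.

\begin{theorem}\label{thm:cluster}
Let $\cD$ satisfy the conditions of Theorem~\ref{thm:propp}, with every $k\in[n]$ flipped. Then $D_\cD\prod_kD_\cD|_{y_k=0}$ has exactly $n$ distinct irreducible factors, and they are the $F$-polynomials of a cluster. If $D_\cD=D_G$ for a plane graph $G$ with property $(*)$, then each factor is $D_H$ for a subgraph $H$ with property $(*)$.
\end{theorem}

\begin{proof}
Let $(L,g)$ be the flip lattice of $\cD$, and put $z=z_{L,g}$. For each $k$, the pair $(\{h\in L:h_k=0\},\ g+e_k)$ is a tapered flip lattice with property $(\dagger)$. It gives a cluster monomial $w_k$ with $F$-polynomial $D_\cD|_{y_k=0}$.

By \eqref{eq:strong}, we have $\langle g,h\rangle\le0$ and $\langle g+e_k,h\rangle\le0$ for all $h\in L$ and all $k$. Repeated use of Theorem~\ref{thm:known}(3) shows that $z,w_1,\dots,w_n$ are monomials in a single cluster. Their $g$-vectors $g,g+e_1,\dots,g+e_n$ span $\mathbb{R}^n$, so all $n$ variables of that cluster occur in them. None of these variables is initial, by Theorem~\ref{thm:known}(3), since every $y_k$ occurs in $D_\cD$. The first claim now follows from Theorem~\ref{thm:known}(5).

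In the plane case, $D_G|_{y_k=0}$ is a product over the components $T$ of its support. Each $T$ is a region, so $X_T$ is a disk; let $H$ be the part of $G$ in this disk. The matching $\hat0$ restricts to a perfect matching of $H$ with no down-flip, and every face of $H$ is flipped in its class. So $H$ has property $(*)$, and the factor belonging to $T$ is $D_H$. It is irreducible by Theorem~\ref{thm:propp} and Theorem~\ref{thm:known}(5).
\end{proof}

\section{Applications to reduced plabic graphs}\label{sec:plabic}

In this section, we classify all cluster variables with squarefree denominator in the seed of a reduced plabic graph. No assumption of tapering is made.

\subsection{Background on dimer algebras}

Let $G$ be a connected bipartite reduced plabic graph. We assume that $G$ is \textbf{contracted}, meaning that no vertex of degree $2$ lies on an interior face. This can be arranged without changing the quiver $Q_G$ of interior faces.

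Consider the larger dual quiver that includes the boundary faces and boundary arrows. Each internal vertex of $G$ is surrounded by an oriented cycle. An arrow $\alpha$ dual to an internal edge lies on two such cycles, $\alpha p_\alpha^+$ and $\alpha p_\alpha^-$. The \textbf{dimer algebra} $A$ is the completed path algebra modulo the relations $p_\alpha^+=p_\alpha^-$. All of these cycles based at a given face are equal in $A$, and summing one for each face gives a central element $t$. We use the following fact \cite{BKM}, \cite[Section 2]{CKP}: \emph{for any two faces $i,j$, the component of $A$ spanned by the paths from $i$ to $j$ is a free $\CC[[t]]$-module of rank one.}

Setting the boundary faces to zero gives the Jacobian algebra $J$ of a potential without quadratic terms. This potential is rigid in the sense of \cite{DWZ1}. Indeed, every cycle is a power series in $t$ without constant term, and cyclic rotation moves the base of a power of $t$ from face to face until it reaches the boundary. By \cite[Section 8]{DWZ1}, there are no $2$-cycles between interior faces and the potential is nondegenerate.

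By \cite[Theorem 5.1]{DWZ2}, the $F$-polynomial of each cluster variable is therefore
\[F=\sum_h\chi_{\mathrm{top}}(\Gr_h(V))\,\y^h\]
for some finite-dimensional nilpotent $J$-module $V$. Here $\Gr_h(V)$ is the variety of submodules with dimension vector $h$, and $\chi_{\mathrm{top}}$ is the Euler characteristic. In our conventions an arrow $i\to j$ acts by a map $V_j\to V_i$.

\begin{lemma}\label{lem:module}
If $F=D_L$ for a height lattice $L$, then taking dimension vectors is an isomorphism from the poset of submodules of $V$ to $L$.
\end{lemma}

\begin{proof}
We induct on total dimension, writing $N_{h'}$ for the submodule attached to $h'\in L$. Let $h\in\NN^n$ be nonzero, and put $K=\{k:h-e_k\in L\}$. Each submodule of dimension $h$ contains $N_{h-e_k}$ for some $k\in K$. Those containing a given $N_{h-e_k}$ form a projective space $\mathbb{P}_k$, which may be empty.

For distinct $j,k\in K$ we have $h-e_j-e_k\in L$. So $N_{h-e_j}+N_{h-e_k}$ has dimension $h$, and it is the only point of $\mathbb{P}_j\cap\mathbb{P}_k$. For any other $i\in K$, it contains $N_{h-e_i}=N_{h-e_i-e_j}+N_{h-e_i-e_k}$. Thus $\Gr_h(V)$ is either empty or a union of the spaces $\mathbb{P}_k$ meeting in one common point. In the latter case its Euler characteristic is $1+\sum_k\dim\mathbb{P}_k$. Comparing with $F$, we see that $\Gr_h(V)$ is empty if $h\notin L$. If $h\in L$, it is a single submodule, which contains every $N_{h-e_k}$.
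\end{proof}

\subsection{All squarefree denominators come from dimers}

For a set $S$ of interior faces, let $X_S$ be the surface obtained by gluing these closed faces along their common edges, with no further identification of vertices. Let $H_S$ be its graph.

\begin{theorem}\label{thm:plabic}
Let $S$ be nonempty. There is a cluster variable in $\cA(Q_G)$ with denominator $\prod_{k\in S}x_k$ if and only if $X_S$ is a disk and $H_S$ has property $(*)$. In that case it is unique, and its $F$-polynomial is $D_{H_S}$.
\end{theorem}

\begin{proof}
Suppose that $X_S$ is a disk and $H_S$ has property $(*)$. The dual quiver of $H_S$ is the restriction of $Q_G$ to $S$. By Remark~\ref{rem:determined}, its lattice is a tapered flip lattice for $Q_G$ with property $(\dagger)$. Since $D_{H_S}$ is irreducible, Theorem~\ref{thm:criterion} makes it the $F$-polynomial of a cluster variable. By Theorem~\ref{thm:squarefree}, the denominator of this variable is $\prod_{k\in S}x_k$.

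Conversely, let $z$ be a cluster variable with this denominator. By Theorems~\ref{thm:squarefree} and~\ref{thm:criterion}, it comes from a flip lattice $(L,g)$ with support $S$ and property $(\dagger)$. Let $V$ be its module. The set $S$ is connected in $Q_G$, since otherwise $V$ would split and $F$ would factor.

The submodule generated by a vector $v\in V_k\cap\ker t$ meets $V_k$ in $\CC v$. By Lemma~\ref{lem:module} there are finitely many submodules, so $V_k\cap\ker t$ is one-dimensional for each $k\in S$. Thus the submodule $N=\ker t$ has dimension vector $\one_S$, and $\one_S\in L$.

Order $S$ by a saturated chain from $0$ to $\one_S$. We claim that
\begin{equation}\label{eq:compare}
\text{if $i,j$ are adjacent and $j$ precedes $i$, then $h_i\le h_j$ for all $h\le\one_S$ in $L$.}
\end{equation}
Let $c$ and $c'$ be the least elements of $L$ with $c_i=1$ and $c'_j=1$, respectively. Then $c'_i=0$. If the claim fails, then also $c_j=0$. The element $p=\max(c-e_i,c'-e_j)$ of $L$ then has $p+e_i,\ p+e_j\in L$, contrary to Lemma~\ref{lem:adjacent}.

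Call an arrow $\alpha\colon i\to j$ within $S$ \emph{backward} if $j$ precedes $i$. Such an arrow acts as zero on $N$, since the initial segments of $S$ are supports of submodules. By \eqref{eq:compare}, the submodule generated by $N_i$ contains $N_j$. So some path from $j$ to $i$ acts nontrivially on $N$. The element $p_\alpha^+=p_\alpha^-$ of $A$ is not divisible by $t$, because $p_\alpha^+=tq$ would make $\alpha q$ a trivial path. It therefore generates the paths from $j$ to $i$ over $\CC[[t]]$, and so it also acts nontrivially on $N$. Hence both paths $p_\alpha^\pm$ stay in $S$ and contain no backward arrow.

It follows that the edges dual to backward arrows are disjoint and join interior vertices of $X_S$. They cover all interior vertices, because each oriented cycle in $S$ contains a backward arrow. If $S$ spans $e$ arrows, of which $m$ are backward, then $X_S$ has Euler characteristic $|S|-e+2m$. On the other hand, Definition~\ref{def:flip} gives
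\begin{equation}\label{eq:g}
g_k+\sum_{j\text{ precedes }k}b_{kj}=-1\qquad\text{for each }k\in S.
\end{equation}
Summing over $k$ gives $|S|-e+2m=-\langle g,\one_S\rangle>0$. So the connected surface $X_S$, which has nonempty boundary, is a disk.

Let $M$ consist of the edges of $H_S$ dual to backward arrows or to arrows entering $S$. The latter are alternate edges of the boundary cycle, so $M$ is a perfect matching. Starting from $M$, the faces can be flipped up in the chosen order. Hence every edge of $H_S$ lies in a perfect matching, and $H_S$ has property $(*)$.

By Lemma~\ref{lem:sparse}, applied along these flips, the numbers $r_k-|M_k|-1$ also satisfy \eqref{eq:g}. So they equal $g_k$. Suppose that $M$ admits a down-flip at $k$. Then $g_k=-1$, so $e_k\in L$. By \eqref{eq:compare}, $k$ precedes all its neighbors in $S$, so $M$ admits an up-flip at $k$ as well, which is impossible. Thus $M=\hat0$.

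The flip lattices of $z$ and $H_S$ now have the same support and the same vector $g$ on it. By Remark~\ref{rem:determined} they coincide, and $F=D_{H_S}$. Uniqueness follows from Theorem~\ref{thm:known}(5).
\end{proof}

\end{document}
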